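\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionA}{Assumption (A)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wc}{\overset{(d)}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Scaling limits for a correlated pinning model]{A short proof of the scaling limits for a pinning model in correlated Gaussian environments}
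\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a pinning model with renewal exponent $\alpha$ in a Gaussian environment whose correlations decay like $n^{2H-2}$, where $H\in(\frac12,1)$. Li, Song, Wei and Zhang showed that, in the intermediate disorder regime, its Wick-ordered and ordinary partition functions converge to series of Skorohod and Stratonovich integrals. We give one short proof of both theorems, based on Wick's formula and the inequalities of Young and H\"older. The proof also extends the Stratonovich limit from $\alpha+H>\frac32$ to $\alpha>\max\{\frac12,2-2H\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a simpler proof of the two main theorems of Li, Song, Wei and Zhang \cite{LSWZ} on the pinning model with long-range correlated Gaussian disorder. The first theorem is recovered in all three of its cases, and the second under a weaker hypothesis. No result of \cite{LSWZ} is used in the proofs.

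\subsection{The disordered pinning model}\label{sec:model}

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a persistent renewal process with
\[
\bP_\tau(\tau_1=n)=L(n)\,n^{-1-\alpha},\qquad n\ge1,
\]
where $\alpha>0$ and $L$ is positive and slowly varying. Put $u(n):=\bP_\tau(n\in\tau)$, $a:=\min\{\alpha,1\}$ and
\[
(r_n,\ c):=
\begin{cases}
\big(L(n)n^{1-\alpha},\ \alpha\sin(\pi\alpha)/\pi\big), & \text{if } \alpha<1,\\[2pt]
\big(1,\ 1/\E_\tau[\tau_1]\big), & \text{if } \E_\tau[\tau_1]<\infty,\\[2pt]
\big(\sum_{m\le n}L(m)/m,\ 1\big), & \text{if } \alpha=1 \text{ and } \E_\tau[\tau_1]=\infty.
\end{cases}
\]
In each case $(r_n)$ is regularly varying with index $1-a$, and the renewal theorem (see \cite{Don97} and \cite[Theorem 8.7.5]{BGT} for infinite mean) states that
\begin{equation}\label{e:renewal}
\lim_{n\to\infty}r_n\,u(n)=c.
\end{equation}

The environment $(\omega_n)_{n\ge1}$ is a centered Gaussian sequence, independent of $\tau$, with
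\begin{equation}\label{e:gamma}
\E[\omega_n\omega_m]=\gamma(|n-m|),\qquad \lim_{n\to\infty}n^{2-2H}\gamma(n)=1,
\end{equation}
for a fixed $H\in(\frac12,1)$. This is equivalent to the two covariance hypotheses of \cite{LSWZ}. Given $\hat\beta>0$ and $\hat h\in\bR$, we use the same scalings as that paper and set
\[
\beta_N:=\hat\beta\,\frac{r_N}{N^{H}},\qquad h_N:=\hat h\,\frac{r_N}{N},\qquad
X_N:=\sum_{n=1}^N(\beta_N\omega_n+h_N)\ind_{\{n\in\tau\}}.
\]
The \emph{partition function} and the \emph{Wick-ordered partition function} are
\[
Z_N:=\E_\tau\big[e^{X_N}\big],\qquad \tilde Z_N:=\E_\tau\big[e^{X_N-\frac12\Var_\omega(X_N)}\big].
\]

\subsection{Disorder relevance and earlier work}

Weinrib and Halperin \cite{WH83} predicted that disorder of the form \eqref{e:gamma} is relevant when $\alpha+H>1$. This cannot be tested on critical exponents, since the model is localized for every value of the external field \cite{Ber13}. One can instead look for a random limit of the partition function as the disorder strength tends to zero. This approach was developed for independent disorder in \cite{AKQ14,CSZ17}, applied to time-correlated polymers in \cite{RSW}, and applied to the present model in \cite{LSWZ}.

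Two later papers treat the range $\alpha\le\frac12$, $\alpha+2H>2$. In \cite{LSWZ2} an $L^1$ solution of the associated stochastic heat equation is constructed, and in \cite{SWW} it is shown that $\tilde Z_N$ converges to it when $\hat h=0$. They do not cover $\alpha>\frac12$ or the ordinary partition function. To our knowledge, \cite{LSWZ} contains the only earlier proof of its two theorems.

\subsection{Main results}

Let $\phi_k$ be the symmetric function, defined almost everywhere on $(0,1]^k$, such that
\[
\phi_k(t_1,\dots,t_k)=\prod_{i=1}^k c\,(t_i-t_{i-1})^{a-1}\qquad\text{for } 0=t_0<t_1<\dots<t_k\le1.
\]
Let $W$ be the centered Gaussian noise with $\E[W(g)W(g')]=\iint g(s)g'(t)|s-t|^{2H-2}\dd s\,\dd t$. The limits are the series
\begin{align}
\tilde Z_{\hat\beta,\hat h}&:=1+\sum_{k\ge1}\frac1{k!}\int_{(0,1]^k}\phi_k(\boldsymbol t)\prod_{i=1}^k\diamond\big(\hat\beta W(\dd t_i)+\hat h\,\dd t_i\big),\label{e:Z1}\\
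Z_{\hat\beta,\hat h}&:=1+\sum_{k\ge1}\frac1{k!}\int_{(0,1]^k}\phi_k(\boldsymbol t)\prod_{i=1}^k\big(\hat\beta W(\dd t_i)+\hat h\,\dd t_i\big).\label{e:Z2}
\end{align}
Each integral is the $L^2$ limit of the Riemann sums obtained by averaging $\phi_k$ over the cells of a fine grid. The sums are formed with Wick products in \eqref{e:Z1} (\emph{Skorohod} integrals) and with ordinary products in \eqref{e:Z2} (\emph{Stratonovich} integrals). We prove that these limits exist, and check in Remark~\ref{rem:same} that they agree with the integrals of \cite{LSWZ}.

\begin{theorem}[{\cite[Theorem 1.1]{LSWZ}}]\label{thm1}
In the setting of Section~\ref{sec:model}, the following hold.

\textbf{Case (1):} If $\alpha>\frac12$, then for all $\hat\beta>0$ and $\hat h\in\bR$ the series \eqref{e:Z1} converges in $L^2$, and $\tilde Z_N\wc\tilde Z_{\hat\beta,\hat h}$.

\textbf{Case (2):} If $\alpha=\frac12$ and $0<\inf_nL(n)\le\sup_nL(n)<\infty$, then there is $\lambda_c>0$ such that the same conclusions hold whenever $\max\{\hat\beta,|\hat h|\}<\lambda_c$.

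\textbf{Case (3):} If $\alpha<\frac12$, then $\E[\tilde Z_N^2]\to\infty$ for all $\hat\beta>0$ and $\hat h\in\bR$.
\end{theorem}

\begin{theorem}\label{thm2}
In the setting of Section~\ref{sec:model}, suppose that $\alpha>\frac12$ and $\alpha+2H>2$. Then for all $\hat\beta>0$ and $\hat h\in\bR$ the series \eqref{e:Z2} converges in $L^2$, and $Z_N\wc Z_{\hat\beta,\hat h}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm2} contains \cite[Theorem 1.3]{LSWZ}, whose hypothesis $\alpha+H>\frac32$ implies both of ours because $\frac12<H<1$. It also covers new parameters, such as $\alpha=0.6$ and $H=0.8$. There is an obstruction at each of our two thresholds. If $\alpha<\frac12$, then $Z_N\ge\tilde Z_N$ is unbounded in $L^2$ by Case (3). If $\alpha+2H\le2$, then the trace $\iint\phi_2(s,t)|s-t|^{2H-2}\dd s\,\dd t$ is infinite, as noted in \cite[Remark 4.2]{LSWZ}.
\end{remark}

Like \cite{AKQ14,CSZ17,RSW,LSWZ}, we expand the partition function and approximate the expansion. Two observations shorten this scheme.

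First, we keep the external field inside the noise and treat $\hat\beta W(\dd t)+\hat h\,\dd t$ as one non-centered Gaussian field. The expansion then has a single index $k$, and its kernels are the correlation functions of $\tau$.

Second, we measure the kernels in $L^p$ and leave $p$ free. Their norms are at most $(Ck^{\nu})^k$, where $\nu$ is close to $1-a$, for \emph{every} $p<1/\nu$. For a suitable $p$, Wick's formula shows directly that the $k$-fold integral has norm at most $(C\sqrt k)^k$ as an operator on $L^p$. This holds for Wick and ordinary products, on the lattice and in the continuum. After division by $k!$, the $k$-th term is therefore at most $(Ck^{\nu-1/2})^k$ in $L^2$. This one bound makes the series converge and reduces both limit theorems to step functions, for which they are immediate.

In particular, the Stratonovich case needs only one application of H\"older's inequality. It replaces the discrete Hu--Meyer decomposition, the trace estimates, the convergence of the discrete traces and the separate $L^1$ bound of \cite[Section 4]{LSWZ}. We also need neither the Hardy--Littlewood--Sobolev inequality nor any estimate for double series.

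The other ingredients are known. The domination of the kernels in Lemma~\ref{lem:kernel} follows \cite{CSZ17,LSWZ}, where the exponents $p=2$ and $p=1/H$ are used. Passing from step functions to general integrands is the standard way to construct and approximate multiple integrals; for fractional noise see \cite{DK99,BJT03,BET}. The proof of Case (3) is that of \cite{LSWZ} and is included for completeness.

\begin{notations}
We write $\|\cdot\|_p$ for the $L^p$ norm of a function with respect to Lebesgue measure, $\|\cdot\|_{L^2}$ for the norm of a random variable, and $\wc$ for convergence in distribution as $N\to\infty$. We set
\[
\lambda:=\max\{\hat\beta,|\hat h|\},\qquad \kappa(x):=|x|^{2H-2}\ind_{\{|x|\le1\}}.
\]
Thus $\kappa\ge1$ on $[-1,1]$, and $\kappa\in L^q(\bR)$ whenever $1/q>2-2H$. The space $\cS_k$ of \emph{step functions} is the linear span of the indicators of boxes $\prod_{i\le k}(s_i,t_i]\subset(0,1]^k$. Constants $C,C_0,C_1,C_2,D$ never depend on $N$, $k$, $\hat\beta$ or $\hat h$.
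\end{notations}

Section~\ref{sec:pre} reduces both limit theorems to one integral inequality. Sections~\ref{sec:skor} and~\ref{sec:strat} verify it and prove Theorems~\ref{thm1} and~\ref{thm2}.

\section{Preliminaries on Gaussian spaces and renewal kernels}\label{sec:pre}

We treat the two cases together. In the \emph{Skorohod case}, $\star$ is the Wick product and $Y_N:=\tilde Z_N$. In the \emph{Stratonovich case}, $\star$ is the ordinary product and $Y_N:=Z_N$.

\subsection{Gaussian spaces}

For a Gaussian variable $G$, not necessarily centered, let $e^{\diamond G}:=e^{G-\frac12\Var G}$. For jointly Gaussian $G_1,\dots,G_k$, the \emph{Wick product} $G_1\diamond\dots\diamond G_k$ is the coefficient of $z_1\cdots z_k$ in $e^{\diamond(z_1G_1+\dots+z_kG_k)}$. It is multilinear, it is a polynomial in the $G_i$ and their covariances, and $e^{\diamond G}=\sum_kG^{\diamond k}/k!$. If $G,G'$ are jointly Gaussian, then
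\begin{equation}\label{e:mgf}
\E\big[e^Ge^{G'}\big]=e^{\E[G+G']+\frac12\Var(G+G')},\qquad
\E\big[e^{\diamond G}e^{\diamond G'}\big]=e^{\E[G+G']+\Cov(G,G')}.
\end{equation}

A \emph{matching} of $\{1,\dots,2k\}$ is a possibly empty set of disjoint pairs. It is \emph{perfect} if it has $k$ pairs. In the Stratonovich case, let $\cM_k$ be the set of all matchings. In the Skorohod case, let $\cM_k$ be the set of those in which every pair joins $\{1,\dots,k\}$ to $\{k+1,\dots,2k\}$. Take $G=\sum_{i\le k}z_iG_i$ and $G'=\sum_{i>k}z_iG_i$ in \eqref{e:mgf} and compare the coefficients of $z_1\cdots z_{2k}$. This gives Wick's formula
\begin{equation}\label{e:wick}
\E\big[(G_1\star\dots\star G_k)(G_{k+1}\star\dots\star G_{2k})\big]
=\sum_{\pi\in\cM_k}\ \prod_{\{i,j\}\in\pi}\Cov(G_i,G_j)\prod_{i\text{ unmatched}}\E[G_i].
\end{equation}

For $g\in\cS_1$, define the discrete and continuum fields
\[
\eta_N(g):=\int_0^1g(t)\big(\hat\beta N^{1-H}\omega_{\lceil Nt\rceil}+\hat h\big)\dd t,\qquad
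\eta_\infty(g):=\hat\beta W(g)+\hat h\int_0^1g(t)\,\dd t.
\]
For each $N\in\bN\cup\{\infty\}$, the field $\eta_N$ is Gaussian with
\begin{equation}\label{e:eta}
\E[\eta_N(g)]=\hat h\int g(t)\,\dd t,\qquad
\Cov\big(\eta_N(g),\eta_N(g')\big)=\hat\beta^2\iint g(s)g'(t)K_N(s,t)\,\dd s\,\dd t,
\end{equation}
where $K_N(s,t):=N^{2-2H}\gamma(|\lceil Ns\rceil-\lceil Nt\rceil|)$ and $K_\infty(s,t):=\kappa(s-t)$. The $k$-fold integral against $\eta_N$ is the linear map $J_k^N$ on $\cS_k=\cS_1^{\otimes k}$ given by
\[
J_k^N(g_1\otimes\dots\otimes g_k):=\eta_N(g_1)\star\dots\star\eta_N(g_k).
\]

\subsection{Renewal kernels}

Let $\rho_N(t):=r_N\ind_{\{\lceil Nt\rceil\in\tau\}}$ for $t\in(0,1]$, so that $X_N=\eta_N(\rho_N)$. The step function $\rho_N$ has finitely many possible realizations, so we may exchange $\E_\tau$ with the exponential series. This gives
\begin{equation}\label{e:expand}
Y_N=1+\sum_{k\ge1}\frac1{k!}J_k^N(\phi_k^N),\qquad\text{where }\phi_k^N:=\E_\tau\big[\rho_N^{\otimes k}\big]\in\cS_k.
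\end{equation}
The kernel $\phi_k^N$ is symmetric. With $U_N(s,t):=r_N\,u(|\lceil Ns\rceil-\lceil Nt\rceil|)$, the renewal property gives
\begin{equation}\label{e:product}
\phi_k^N(\boldsymbol t)=\prod_{i=1}^kU_N(t_{i-1},t_i)\qquad\text{for }0=t_0<t_1<\dots<t_k\le1.
\end{equation}
Since $u(0)=1$, this is valid even when several $t_i$ lie in the same lattice cell.

Call $\nu>0$ \emph{admissible} if, for some $C$,
\[
r_N/r_m\le C(N/m)^\nu\qquad\text{for all }1\le m\le N.
\]
Every $\nu>1-a$ is admissible, by Potter's bound for regularly varying functions \cite[Theorem 1.5.6]{BGT}.

\begin{lemma}\label{lem:two}
Let $\nu$ be admissible. There is $C_0\ge1$ such that, for all $N\in\bN$ and $s\ne t$ in $[0,1]$,
\[
|K_N(s,t)|\le C_0\,\kappa(s-t),\qquad U_N(s,t)\le C_0\,|s-t|^{-\nu}.
\]
Moreover, $K_N(s,t)\to\kappa(s-t)$ and $U_N(s,t)\to c\,|s-t|^{a-1}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
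Let $d:=|\lceil Ns\rceil-\lceil Nt\rceil|$. Since $d/N\to|s-t|$, the limits follow from \eqref{e:gamma}, \eqref{e:renewal} and the regular variation of $(r_n)$. With $m:=\max\{d,1\}$, the same two relations give
\[
|K_N(s,t)|\le C(N/m)^{2-2H},\qquad U_N(s,t)\le Cr_N/r_m.
\]
The bounds follow because $N|s-t|\le d+1\le2m$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\nu$ be admissible and $1\le p<1/\nu$. Then $\phi_k^N\to\phi_k$ in $L^p$ for each $k$. Moreover, there is $C_1$ such that $\|\phi_k^N\|_p$ and $\|\phi_k\|_p$ are at most $(C_1k^\nu)^k$ for all $k$ and $N$.
\end{lemma}

\begin{proof}
Let $\Phi_k$ be the symmetric function equal to $\prod_i(t_i-t_{i-1})^{-\nu}$ for $0=t_0<\dots<t_k\le1$. By \eqref{e:product} and Lemma~\ref{lem:two}, $\phi_k^N\to\phi_k$ and $0\le\phi_k^N\le C_0^k\Phi_k$ almost everywhere. To bound $\|\Phi_k\|_p$, order the variables, insert the factor $e^{k(1-t_k)}\ge1$, and integrate each gap $t_i-t_{i-1}$ over $(0,\infty)$. Using $k!\le k^k$, we get
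\[
\|\Phi_k\|_p^p\le k!\,e^k\Big(\int_0^\infty x^{-\nu p}e^{-kx}\,\dd x\Big)^k\le\big(e\,\Gamma(1-\nu p)\,k^{\nu p}\big)^k.
\]
This proves the bound, and dominated convergence gives the limit.
\end{proof}

\subsection{Weak convergence}

The two cases differ only in the exponents $p$ for which we verify the following inequality.

\begin{assumptionA}
The exponent $p\in(1,\infty)$ is such that, for some constant $D$,
\begin{equation}\label{e:A}
\int_{(0,1]^{2k}}|f\otimes f|(\boldsymbol x)\prod_{\{i,j\}\in\pi}\kappa(x_i-x_j)\,\dd\boldsymbol x\le D^k\|f\|_p^2
\end{equation}
for all $k\ge1$, all $f\in L^p((0,1]^k)$ and all perfect matchings $\pi\in\cM_k$.
\end{assumptionA}

\begin{lemma}\label{lem:gauss}
Assume \textup{(A)}. There is $C_2$ such that, for all $k\ge1$, $N\in\bN\cup\{\infty\}$ and $f\in\cS_k$,
\[
\|J_k^N(f)\|_{L^2}\le\big(C_2\lambda\sqrt k\big)^k\|f\|_p.
\]
\end{lemma}

\begin{proof}
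By \eqref{e:wick}, \eqref{e:eta} and bilinearity,
\[
\E\big[J_k^N(f)^2\big]=\sum_{\pi\in\cM_k}\hat\beta^{2|\pi|}\,\hat h^{2k-2|\pi|}\int_{(0,1]^{2k}}(f\otimes f)(\boldsymbol x)\prod_{\{i,j\}\in\pi}K_N(x_i,x_j)\,\dd\boldsymbol x.
\]
Every $\pi\in\cM_k$ extends to a perfect matching in $\cM_k$. Take absolute values, use $|K_N|\le C_0\kappa$ for the pairs of $\pi$, and insert a factor $C_0\kappa\ge1$ for each added pair. By \eqref{e:A}, each summand is at most $(\lambda^2C_0D)^k\|f\|_p^2$. There are $(2k-1)!!$ perfect matchings and each has $2^k$ subsets, so $|\cM_k|\le(4k)^k$. We may take $C_2=2\sqrt{C_0D}$.
\end{proof}

Under (A), the map $J_k^\infty$ therefore extends to $L^p((0,1]^k)$ with the same bound. The grid averages of any $f\in L^p$ converge to $f$ in $L^p$, so its Riemann sums converge to $J_k^\infty(f)$ in $L^2$. Thus, when $\phi_k\in L^p$, the $k$-th integral in \eqref{e:Z1} or \eqref{e:Z2} exists and equals $J_k^\infty(\phi_k)$.

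\begin{proposition}\label{prop:main}
Assume \textup{(A)}, and let $\nu<1/p$ be admissible. Suppose that either $\nu<\frac12$, or $\nu=\frac12$ and $\lambda<\lambda_c:=(eC_1C_2)^{-1}$. Then the series $Y_\infty:=1+\sum_{k\ge1}J_k^\infty(\phi_k)/k!$ converges in $L^2$, and $Y_N\wc Y_\infty$.
\end{proposition}

\begin{proof}
Put $w_k:=(C_2\lambda\sqrt k)^k/k!$ and $\phi_k^\infty:=\phi_k$. By Lemma~\ref{lem:kernel} and $k!\ge(k/e)^k$,
\begin{equation}\label{e:sum}
\sum_{k\ge1}w_k\sup_{N\le\infty}\|\phi_k^N\|_p\le\sum_{k\ge1}\big(eC_1C_2\,\lambda\,k^{\nu-\frac12}\big)^k<\infty.
\end{equation}
By Lemma~\ref{lem:gauss}, the series $Y_\infty$ and the series \eqref{e:expand} converge absolutely in $L^2$.

Fix $\varepsilon>0$. By \eqref{e:sum} and the density of step functions, there are $f_k\in\cS_k$, all but finitely many equal to zero, such that $\sum_kw_k\|\phi_k-f_k\|_p<\varepsilon$. For $N\le\infty$, let $P_N:=1+\sum_kJ_k^N(f_k)/k!$. Lemma~\ref{lem:gauss} gives
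\[
\|Y_N-P_N\|_{L^2}\le\sum_{k\ge1}w_k\|\phi_k^N-f_k\|_p.
\]
The right-hand side is less than $\varepsilon$ for $N=\infty$. By Lemma~\ref{lem:kernel}, \eqref{e:sum} and dominated convergence, it is also less than $\varepsilon$ for all large $N$.

Now $P_N$ is a fixed polynomial in finitely many variables $\eta_N(g)$, $g\in\cS_1$, and their covariances. By \eqref{e:eta}, the mean of this Gaussian vector does not depend on $N$. Its covariance matrix converges to the one for $N=\infty$, by Lemma~\ref{lem:two} and dominated convergence. Hence $P_N\wc P_\infty$. For every bounded $1$-Lipschitz function $F$, it follows that
\[
\limsup_{N\to\infty}\big|\E[F(Y_N)]-\E[F(Y_\infty)]\big|\le2\varepsilon.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{remark}\label{rem:same}
In \cite{LSWZ}, the integral of a symmetric kernel $f$ is defined by expanding the product:
\begin{equation}\label{e:theirs}
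\sum_{m=0}^k\binom km\hat\beta^m\hat h^{k-m}I_m(\psi_m),\qquad \psi_m:=\int f\,\dd t_{m+1}\cdots\dd t_k.
\end{equation}
In the Skorohod case, $I_m$ is the multiple Wiener integral. In the Stratonovich case, $I_m(\psi_m)$ is given by the Hu--Meyer formula. It is a fixed linear combination of the multiple Wiener integrals of the traces $\mathrm{Tr}^j\psi_m$, which are obtained by integrating $j$ pairs of variables against $\kappa$.

The second moment of the Wiener integral of $\mathrm{Tr}^j\psi_m$ is at most $(m-2j)!$ times the left-hand side of \eqref{e:A} for $\psi_m$, where $\pi$ has $j$ pairs inside each half. Only $j=0$ occurs in the Skorohod case. Since $\|\psi_m\|_p\le\|f\|_p$, Assumption (A) makes \eqref{e:theirs} well defined and continuous in $f\in L^p$. It equals $J_k^\infty(f)$ for symmetric step functions, by multilinearity, and hence for all symmetric $f\in L^p$. So our series agree term by term with those of \cite{LSWZ}.
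\end{remark}

\section{The Skorohod case}\label{sec:skor}

\begin{lemma}\label{lem:young}
In the Skorohod case, \textup{(A)} holds whenever $\frac12<\frac1p<H$.
\end{lemma}

\begin{proof}
Define $q$ by $\frac2p+\frac1q=2$. Then $2-2H<\frac1q<1$, so $\kappa\in L^q(\bR)$. Every pair of $\pi$ joins a variable of the first copy of $f$ to a variable of the second. After relabeling, the left-hand side of \eqref{e:A} is
\[
\int_{\bR^k}\int_{\bR^k}|f(\boldsymbol s)|\,|f'(\boldsymbol t)|\,\kappa^{\otimes k}(\boldsymbol s-\boldsymbol t)\,\dd\boldsymbol s\,\dd\boldsymbol t,
\]
where $f'$ is $f$ with its variables permuted, and both are extended by zero. By Young's convolution inequality on $\bR^k$ \cite[Theorem 4.2]{LL}, this is at most $\|f\|_p\|f'\|_p\|\kappa^{\otimes k}\|_q=\|\kappa\|_q^k\|f\|_p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $p$ as in Lemma~\ref{lem:young}, so that every $\nu\le\frac12$ satisfies $\nu<1/p$.

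\textbf{Case (1):} Here $1-a<\frac12$. Apply Proposition~\ref{prop:main} with any $\nu\in(1-a,\frac12)$.

\textbf{Case (2):} Here $r_n=L(n)\sqrt n$, with $L$ bounded away from $0$ and $\infty$. Hence $\nu=\frac12$ is admissible, and Proposition~\ref{prop:main} applies for $\lambda<\lambda_c$.

\textbf{Case (3):} Let $\rho_N'$ be an independent copy of $\rho_N$. With probability $L(1)^{2N}$, both are identically equal to $r_N$. By \eqref{e:mgf} and \eqref{e:eta},
\begin{align*}
\E[\tilde Z_N^2]&=\E\Big[\exp\Big\{\hat h\int(\rho_N+\rho_N')+\hat\beta^2\iint(\rho_N\otimes\rho_N')K_N\Big\}\Big]\\
&\ge\exp\Big\{2N\log L(1)+2\hat h\,r_N+\hat\beta^2r_N^2\iint K_N\Big\}.
\end{align*}
Lemma~\ref{lem:two} gives $\iint K_N\to\iint K_\infty>0$. Since $r_N^2/N=L(N)^2N^{1-2\alpha}\to\infty$, the last term dominates the exponent, which therefore tends to $+\infty$.
\end{proof}

\section{The Stratonovich case}\label{sec:strat}

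\begin{lemma}\label{lem:holder}
In the Stratonovich case, \textup{(A)} holds whenever $0<\frac1p<2H-1$.
\end{lemma}

\begin{proof}
Define $q$ by $\frac1p+\frac1q=1$. Then $\frac1q>2-2H$, so $\kappa\in L^q(\bR)$. The pairs of $\pi$ are disjoint, so H\"older's inequality on $(0,1]^{2k}$ bounds the left-hand side of \eqref{e:A} by
\[
\|f\otimes f\|_p\Big(\int_0^1\!\!\int_0^1\kappa(s-t)^q\,\dd s\,\dd t\Big)^{k/q}\le\|\kappa\|_q^k\|f\|_p^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The hypotheses give $1-a<\min\{\frac12,2H-1\}$. Choose $\nu$ and $p$ with
\[
1-a<\nu<\tfrac1p<\min\{\tfrac12,\,2H-1\}.
\]
Then $\nu$ is admissible and (A) holds by Lemma~\ref{lem:holder}, so Proposition~\ref{prop:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKQ14} T. Alberts, K. Khanin and J. Quastel, \emph{The intermediate disorder regime for directed polymers in dimension $1+1$}, Ann. Probab. \textbf{42} (2014), 1212--1256.

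\bibitem{BET} X. Bardina, K. Es-Sebaiy and C. A. Tudor, \emph{Approximation of the finite dimensional distributions of multiple fractional integrals}, arXiv:0911.3223.

\bibitem{BJT03} X. Bardina, M. Jolis and C. A. Tudor, \emph{Convergence in law to the multiple fractional integral}, Stochastic Process. Appl. \textbf{105} (2003), 315--344.

\bibitem{Ber13} Q. Berger, \emph{Comments on the influence of disorder for pinning model in correlated Gaussian environment}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{10} (2013), 953--977.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.

\bibitem{CSZ17} F. Caravenna, R. Sun and N. Zygouras, \emph{Polynomial chaos and scaling limits of disordered systems}, J. Eur. Math. Soc. \textbf{19} (2017), 1--65.

\bibitem{DK99} A. Dasgupta and G. Kallianpur, \emph{Multiple fractional integrals}, Probab. Theory Related Fields \textbf{115} (1999), 505--525.

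\bibitem{Don97} R. A. Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Related Fields \textbf{107} (1997), 451--465.

\bibitem{LSWZ} Z. Li, J. Song, R. Wei and H. Zhang, \emph{On a pinning model in correlated Gaussian random environments}, arXiv:2501.00445.

\bibitem{LSWZ2} Z. Li, J. Song, R. Wei and H. Zhang, \emph{On a fractional stochastic heat equation arising from the disordered pinning model}, arXiv:2603.01823.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{RSW} G. Rang, J. Song and M. Wang, \emph{Scaling limit of a long-range random walk in time-correlated random environment}, arXiv:2210.01009.

\bibitem{SWW} J. Song, M. Wang and R. Wei, \emph{Scaling limit for the pinning model in correlated Gaussian environment beyond the $L^2$-regime}, arXiv:2609.03607.

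\bibitem{WH83} A. Weinrib and B. I. Halperin, \emph{Critical phenomena in systems with long-range-correlated quenched disorder}, Phys. Rev. B \textbf{27} (1983), 413--427.

\end{thebibliography}

\end{document}
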